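\documentclass[prl,twocolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact subdiffusive dynamic scaling in the kinetic theory of a driven and disordered Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the long-time kinetics of a noninteracting box-trapped gas that is shaken by a uniform periodic force and scattered by weak disorder. Starting from the Boltzmann equation with the true motion between the walls, we prove that the energy diffuses, and we determine the diffusion coefficient for any drive strength without phenomenological parameters. At long times the energy grows as $t^{2/5}$, with an explicit prefactor for any mean free path. For long mean free paths we also obtain the preceding crossover and show that its growth exponent always lies between $1/3$ and $1/2$. Both bounds are sharp. The lower one is outside the previously predicted range. It corresponds to a new regime for slow and strong drives, in which the momentum distribution is $\exp[-(k/k_0)^6]$ and disorder slows the heating.
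\end{abstract}
\maketitle

Far from equilibrium, very different systems can forget their initial state and evolve self-similarly. Ultracold gases have shown such dynamic scaling after a variety of quenches~\cite{Pruefer,Erne,Glidden}. For isolated systems under a periodic drive, a natural source of scaling is diffusion in energy, an idea that goes back to Fermi acceleration~\cite{Fermi} and has been developed for general chaotic systems~\cite{Jarzynski,Bunin,Hodson}. The exponents are then set by the energy dependence of one transport coefficient, which is hard to calculate when the drive is strong.

A clean example was found by Martirosyan \emph{et al.}~\cite{Martirosyan}. They shook a noninteracting Bose gas in a weakly disordered box and observed energy growth $\propto t^\eta$, with $\eta=0.46(2)$, and compressed-exponential momentum distributions. Their explanation, developed by Zhang \emph{et al.}~\cite{Zhang}, replaces the drive by random mixing of the axial momenta below a cutoff $k_{\rm c}$ at a rate $f$. This model gives $2/5\le\eta\le1/2$, but the mixing is postulated and $f$ was not calculated. Gliott \emph{et al.}~\cite{Gliott} added interactions to a bulk theory in which the diffusion coefficient is taken to be independent of energy.

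In this Letter, we remove the mixing hypothesis. We prove dynamic scaling for the kinetic equation of the shaken box and find the exact energy-diffusion coefficient at any drive strength. This fixes the prefactor that depended on $f$. It also shows that the range of exponents is $1/3\le\eta\le1/2$, and reveals a third scaling regime that the mixing model cannot produce.

We consider particles of mass $m$ in a box of length $L$, with specular walls and any fixed cross section. A force $(U/L)\cos\omega t$, with $U>0$, acts along the box axis $z$. For uncorrelated disorder, the golden rule gives isotropic elastic scattering at a rate $\Gamma=v/\ell$, where $v$ is the speed and the mean free path $\ell$ is independent of energy~\cite{Zhang}. The phase-space density then obeys
\begin{equation}
\Big(\partial_t+{\bf v}\cdot\nabla+\frac{U\cos\omega t}{mL}\,\partial_{v_z}\Big)n=\frac{v}{\ell}\,(\Pi n-n),
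\label{kin}
\end{equation}
where $\Pi$ averages over the direction of ${\bf v}$. Equation~(\ref{kin}) is our starting point, and everything below is derived from it. The proofs are in the Supplemental Material.

The physics is easiest to see by unfolding the reflections. The driving potential becomes a triangle wave in space multiplied by $\cos\omega t$, which is a sum of waves traveling at velocities $\pm\omega L/(j\pi)$ with $j$ odd. Particles moving with these waves absorb energy, as in Landau damping, and the absorption saturates if scattering is too rare. These mechanisms are known from radio-frequency plasmas, where they were treated in quasilinear theory~\cite{Kaganovich96,Aliev} and with particle trapping in a wave~\cite{Kaganovich99}. Here the resonances may overlap and the axial motion may be chaotic, so we do not expand in $U$.

We show that the momentum distribution $n_k$, written as a function of $E=mv^2/2=\hbar^2k^2/(2m)$, satisfies
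\begin{equation}
\partial_t n_k=\frac{1}{\sqrt E}\,\partial_E\big[\sqrt E\,D(E)\,\partial_E n_k\big].
\label{fp}
\end{equation}
Two quantities determine $D$. The first is
\begin{equation}
W_\ell=\frac{4U^2\omega^2L}{\pi^5}\sum_{j\ {\rm odd}}\frac{1}{j^5}\Big[\frac{1}{\arctan u_j}-\frac1{u_j}\Big]^{-1},
\label{Well}
\end{equation}
with $u_j=j\pi\ell/L$. The second depends only on the one-dimensional shaken box without disorder. With the walls at $z=\pm L/2$, let $h=mv_z^2/2-(Uz/L)\cos\omega t$ be the axial energy, and define
\begin{equation}
\begin{split}
Q(t)&=\int_{-\infty}^{\infty}\dd v_z\,\big\langle[h(t)-h(0)]^2\big\rangle,\\
W(\Gamma)&=\frac{\Gamma^2}{4}\int_0^\infty e^{-\Gamma t}Q(t)\,\dd t .
\end{split}
\label{W}
\end{equation}
Here $v_z$ is the initial velocity, and $\langle\cdot\rangle$ averages uniformly over the initial position and drive phase.

\emph{Theorem 1.} Fix $U$, $\omega$, $L$, and a normalized initial density that is bounded and has bounded support.

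(a) For fixed $\ell$ and $t\to\infty$, Eq.~(\ref{fp}) holds with $D=W_\ell/v$.

(b) For $\ell\to\infty$ at fixed $\omega t(L/\ell)^5$, Eq.~(\ref{fp}) holds with $D=W(v/\ell)/v$.

Precisely, in both limits the distribution and the mean of $E/t^{2/5}$ converge to those of the solution of Eq.~(\ref{fp}) that starts at $E=0$ and has no flux there. Moreover, $|v_z|/v$ becomes uniformly distributed and independent of $E$.

When $D=D_0E^{2-1/\eta}$, substitution shows that this solution is
\begin{equation}
n_k\propto t^{-3\eta/2}\exp\Big[-\frac{\eta^2E^{1/\eta}}{D_0t}\Big],
\label{scal}
\end{equation}
with mean energy $\bar E=c_\eta(D_0t)^\eta$. It is a compressed exponential in $k$ with exponent $\kappa_{\rm 3D}=2/\eta$. After line-of-sight integration it has the scaling exponents $\beta=-\eta/2$ and $\alpha=2\beta$ of Ref.~\cite{Martirosyan}. The forms with $\eta=1/2$ and $2/5$ were found in Ref.~\cite{Zhang}. (A $t^{2/5}$ law has also been proved for a Markov-chain model of acceleration in a time-dependent random potential in high dimensions~\cite{Soret}.)

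Part (a) thus gives $\bar E\simeq1.398\,(\sqrt{m/2}\,W_\ell\,t)^{2/5}$ for every drive and disorder strength. Although $W_\ell$ has the form of a linear-response coefficient, it is exact at any $U$. It decreases monotonically with $\ell$, from $U^2\omega^2L^2/(80\ell)$ for $\ell\ll L$ to
\begin{equation}
W_\infty=\frac{31\zeta(5)}{16\pi^4}\,U^2\omega^2L\approx0.0206\,U^2\omega^2L
\label{Winf}
\end{equation}
for $\ell\gg L$. Weak disorder is therefore needed for the heating, but its strength drops out of the final growth law.

Part (b) describes the approach to this law. As the gas heats, $\Gamma$ increases and the dynamics scans the function $W(\Gamma)$. This function has a spectral representation,
\begin{equation}
W(\Gamma)=\int\frac{\Gamma}{\Gamma^2+\Omega^2}\,S(\dd\Omega),\qquad S\ge0,
\label{spec}
\end{equation}
so it cannot grow faster than $\Gamma$ or decay faster than $1/\Gamma$. This leads to our second result.

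\emph{Theorem 2.} For the solution in Theorem~1(b), and for all $U$, $\omega$, and $t$,
\begin{equation}
\frac13\le\frac{\dd\ln\bar E}{\dd\ln t}\le\frac12 .
\label{bounds}
\end{equation}
In each of the three limits in Table~\ref{tab}, the rescaled solution and its mean converge to those of Eq.~(\ref{scal}). In particular, neither bound can be improved.

\begin{table}[b]
\caption{Scaling regimes, with $\Gamma$ evaluated at the typical energy and $\Omega_U=\sqrt{U/m}/L$. The constant $V=\frac14\lim_{t\to\infty}t^{-1}\int_0^tQ$ is positive and finite, and $c_*=4\sqrt2\,{\rm B}(\frac32,\frac34)/(135\pi)\approx0.0128$, where B is the beta function. In the middle row, $\omega/\Gamma\to0$ is taken before $\Gamma/\Omega_U\to0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Limit & $W(\Gamma)$ & $\eta$ & $\kappa_{\rm 3D}$ & $c_\eta$\\
\hline
$\Gamma\to0$ & $V\Gamma$ & $1/2$ & 4 & 1.479\\
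$\omega\ll\Gamma\ll\Omega_U$ & $c_*U^2\omega^2L\,\Omega_U/\Gamma$ & $1/3$ & 6 & 1.325\\
$\Gamma\to\infty$ & $W_\infty$ & $2/5$ & 5 & 1.398
\end{tabular}
\end{ruledtabular}
\end{table}

The first and last rows put the two regimes of Ref.~\cite{Zhang} on a microscopic footing. That model amounts to $W=Vf\Gamma/(f+\Gamma)$, with $V=\frac{4}{45}(\hbar k_{\rm c}/m)E_{\rm c}^2$ and $E_{\rm c}=\hbar^2k_{\rm c}^2/(2m)$. Matching its two limits identifies the missing rate as $f=W_\infty/V$. However, this $W$ is always increasing, which is why the model gives $\eta\ge2/5$. For a slow and strong drive the true $W$ rises far above $W_\infty$ and then falls.

The reason is a relaxational loss of the Debye type. For $\omega\ll\Gamma\ll\Omega_U$, a particle with $mv_z^2\lesssim U$ bounces many times between collisions in a nearly static tilt, and its mean position is displaced by a distance of order $L$. The slow change of the tilt then changes its energy by about $U\omega/\Gamma$ per flight. Only a fraction $\sqrt{U/E}$ of the flights is of this kind, so $D\sim\sqrt{U/E}\,U^2\omega^2/\Gamma\propto1/E$. The exact result is
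\begin{equation}
\bar E\simeq1.325\,\big(\tfrac12c_*\,U^2\omega^2\ell\sqrt{mU}\;t\big)^{1/3}.
\label{third}
\end{equation}
Stronger disorder now \emph{reduces} the heating. A single gas driven in this way passes through $\eta=1/2$, $1/3$, and $2/5$, in that order.

We can compare the overall scale with the experiment. For $^{39}$K with $L=50\,\mu$m, $U/k_{\rm B}=10.5\,$nK, and $\omega/(2\pi)=10\,$Hz, Eq.~(\ref{Winf}) gives $\bar E/k_{\rm B}\approx30\,$nK after $3\,$s, with no adjustable parameter. The measured value is about $23\,$nK~\cite{Martirosyan}. A lower value is consistent with partial saturation, which the measured $\eta>2/5$ also indicates. Since $\bar E$ is only about $2U$, this is a check of scale rather than a precision test. The experiment had $\omega>\Omega_U$, so Eq.~(\ref{third}) remains an untested prediction.

Our results are asymptotic statements about Eq.~(\ref{kin}), which we have not derived from the Schr\"odinger equation. They omit interference, the discreteness of the box levels, and the finite trap depth. It would be interesting to learn how far these effects limit the $t^{1/3}$ window, and how the exact $D(E)$ changes the interacting dynamics of Ref.~\cite{Gliott}.

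In summary, we have proved subdiffusive dynamic scaling in the kinetic theory of a shaken disordered box, calculated its coefficient, and found sharp bounds on its exponent. The lower bound defines a new regime that could be sought with a slower and stronger drive.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand\theequation{S\arabic{equation}}

\section{\textsc{Supplemental Material}}

Sections I--V prove Theorem~1, and Sections VI and VII prove Theorem~2. The use of corrected test functions, trial currents, and forward and backward martingales is standard in homogenization theory~\cite{KLO}. The task here is to construct them without assuming any regularity or mixing of the chaotic axial motion.

\subsection{\textsc{I. Setup}}

We set $m=L=\omega=1$ and write $F=U$. The transverse position and the azimuth of ${\bf v}$ decouple. The remaining state is $X=(z,p,\theta,H)$, where $p=v_z$, $\theta$ is the drive phase, and $H=v^2/2-Fz\cos\theta$. Equation~(\ref{kin}) describes the Markov process with generator
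\begin{equation}
\cL=A+J\partial_H+\Gamma(\Pi-1),\qquad A=\partial_\theta+p\,\partial_z+F\cos\theta\,\partial_p,\qquad J=Fz\sin\theta ,
\end{equation}
and with $p\to-p$ at the walls. The operator $A$ generates the clean axial motion, and $\Pi$ is the uniform average over $p\in[-v,v]$.

The Liouville measure $\dd z\,\dd p\,\dd H\,\dd\theta/2\pi$ on $|p|\le v$ is invariant. We denote its inner product and norm by $(\cdot,\cdot)$ and $\|\cdot\|$. The streaming term $A+J\partial_H$ is antisymmetric and $\Pi$ is an orthogonal projection. The average over $z$ and $\theta$ is $\langle\cdot\rangle$, and $\EE$ is the expectation for the process.

A function $\psi$ with moments $N=\int\psi\,\dd p$ and $M=\int p\psi\,\dd p$ obeys the continuity identity
\begin{equation}
2v\,\Pi\cL\psi=\partial_\theta N+\partial_zM+J\partial_HN .
\label{cont}
\end{equation}
If $K=v^2/2$ is used as a coordinate in place of $H$, the last term becomes $F\cos\theta\,\partial_KM$.

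Since $|\dot H|\le F/2$, advancing the process by a time chosen uniformly within one period changes $H$ by at most $\pi F$. We may therefore assume that the initial density $n_0$ is bounded and compactly supported on the full state space, including $\theta$. Its $L^2$ norm does not increase with time.

Below, $t$ and the reference speed $w$ are large, while $\ell$, $t/\ell^5$, and $w/\ell$ are bounded below by positive constants. The constants $C,c>0$ may depend on these lower bounds, on $F$ and $n_0$, and on the chosen test function, but not otherwise on $t$, $w$, or $\ell$.

\subsection{\textsc{II. Response of the clean box}}

We unfold the box by writing $z=T(x)$, where
\[
T(x)=\sum_qT_q\sin qx,\qquad q=\pi,3\pi,\dots,\qquad |T_q|=4/q^2,
\]
is the triangle wave of period 2. Then $\dot x=p$ and $\dot p=FT'(x)\cos\theta$.

Let $y=\sum_qy_q\sin qx$ have Lipschitz constant at most $C$ and $|y_q|\le Cq^{-2}$, and put $Y=Fy\sin\theta$. For $\gamma\ge c$ define
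\begin{equation}
\chi=(\gamma-A)^{-1}Y=\int_0^\infty e^{-\gamma t}\,Y(x_t,\theta+t)\,\dd t .
\end{equation}
Let $\xi$ be the same integral along the straight line $x_t=x+pt$. Then
\begin{equation}
|\xi|\le\frac{C}{\gamma+|p|},\qquad|\partial_p\xi|\le\frac{C}{(\gamma+|p|)^2},\qquad|\chi-\xi|\le\frac{C}{\gamma(\gamma+|p|)^2},
\label{chib}
\end{equation}
and these bounds persist when $\gamma\partial_\gamma$ is applied once or twice.

To see this, note that each Fourier mode of $\xi$ has a denominator $\gamma-i(\pm qp\pm1)$, whose modulus is at least $c(\gamma+q|p|)$. This gives the first bound, and the second for $|p|\ge\gamma$. For $|p|\le\gamma$, the Lipschitz property gives $|\partial_p\xi|\le C\int te^{-\gamma t}\dd t$. The third bound follows from
\[
\chi-\xi=(\gamma-A)^{-1}\big[FT'\cos\theta\,\partial_p\xi\big]
\]
and $\gamma+|p|\le(\gamma+|p_t|)(1+Ft/\gamma)$. Each $\gamma\partial_\gamma$ only adds a bounded factor in the Fourier series, or a factor $\gamma t$ in the time integrals.

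The $p$ integral of a mode is explicit:
\begin{equation}
\int_{-v}^{v}\frac{\dd p}{\gamma\mp i-iqp}=\frac2q\arctan\frac{qv}{\gamma\mp i}.
\label{arct}
\end{equation}

For the rest of this section take $y=T$, so that $Y=J$. By Eq.~(\ref{chib}), $\chi$ is square integrable in $(z,p,\theta)$, where $A$ generates a unitary group. Let $m_\chi$ be the spectral measure of $\chi$, and put $S(\dd\Omega)=\frac12(\gamma^2+\Omega^2)\,m_\chi(\dd\Omega)$. The resolvent identity shows that $S$ is independent of $\gamma$. Since $\dot h=J=(\gamma-A)\chi$,
\begin{equation}
Q(t)=4\int\frac{1-\cos\Omega t}{\Omega^2}\,S(\dd\Omega),\qquad
W(\gamma)=\int\frac{\gamma\,S(\dd\Omega)}{\gamma^2+\Omega^2}=\frac\gamma2\int\langle\chi^2\rangle\,\dd p=\frac12\int\langle J\chi\rangle\,\dd p .
\label{Wforms}
\end{equation}
The last integral is taken over $|p|\le P$ with $P\to\infty$. It equals the previous one because the integral of $\langle\chi A\chi\rangle$ is a boundary term of order $P^{-2}$. This proves Eq.~(\ref{spec}). In particular, $W>0$, $W/\gamma$ is nonincreasing, and $\gamma W$ is nondecreasing.

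Letting $v\to\infty$ in Eq.~(\ref{arct}) gives $\frac12\int\langle J\xi\rangle\,\dd p=2\pi F^2\sum_qq^{-5}=W_\infty$. Hence
\begin{equation}
W(\gamma)-W_\infty=\frac12\int\langle J(\chi-\xi)\rangle\,\dd p,\qquad|W-W_\infty|+|\gamma W'|\le C\gamma^{-2}.
\label{Wlarge}
\end{equation}

The stated properties of $W_\ell$ follow directly from Eq.~(\ref{Well}). The function $1/\arctan u-1/u$ behaves as $u/3$ at small $u$ and tends to $2/\pi$ at large $u$. It is increasing because $\arctan u>u/\sqrt{1+u^2}$.

\subsection{\textsc{III. Escape from low energies}}

The asymptotic analysis applies only at high energy, so we must show that particles do not accumulate at low energy. Let $\lambda=1/t$, and let $\nu=\lambda\int_0^\infty e^{-\lambda t'}n(t')\,\dd t'$ be the time-averaged density. It solves $(\lambda-\cL^*)\nu=\lambda n_0$. With $\cD=\|\Gamma^{1/2}(1-\Pi)\nu\|^2$, pairing this equation with $\nu$ gives
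\begin{equation}
\lambda\|\nu\|^2+\cD\le\lambda\,(n_0,\nu).
\label{energy}
\end{equation}

\emph{Lemma 1.} $\|\nu\|^2+t\,\cD\le Ct^{-3/5}$.

\emph{Proof.} Put $w=t^{1/5}$. By Eq.~(\ref{energy}), it suffices to show that $(n_0,\nu)\le Cw^{-3}$.

First, every clean orbit reaches $|p|\ge p_1=\min(F,1/10)$ within a time $3\pi$. Otherwise it could touch at most one wall in that time. During a half period in which the force points away from that wall, its velocity would then change by at least $2F$, a contradiction. Since $|p|$ changes at a rate at most $F$, the orbit spends a time at least $p_1/2F$ at $|p|\ge p_1/2$ before time $4\pi$.

Choose a smooth function $g(K)$ that vanishes near zero, rises to 1 on a fixed interval, stays equal to 1 up to $w^2$, and falls to 0 on $[w^2,2w^2]$. Write $g'/2v=m_0-m_1$ for the rising and falling parts, so that $0\le m_1\le Cw^{-3}$. We take $m_0\ge c$ at all $K\ge p_1^2/8$ that can be reached from the support of $n_0$ within time $4\pi$. The probability of no collision during that time is bounded below, so $\int_0^{4\pi}e^{t'\cL}m_0\,\dd t'\ge c\,n_0$. Also $(\nu,e^{t'\cL}m_0)\le e^{\lambda t'}(\nu,m_0)$. Thus
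\begin{equation}
(n_0,\nu)\le C(m_0,\nu).
\label{dom}
\end{equation}

Next we build a current from $m_0$ to $m_1$. Let $B=6(\frac14-z^2)$ and $B_1=\int_{-1/2}^z(B-1)\,\dd z'$, both of which vanish at the walls. In the coordinate $K$, set
\begin{equation}
M=\frac2F\,gB\cos\theta-g'B_1,\qquad\partial_\theta N=g'-\partial_zM-F\cos\theta\,\partial_KM .
\end{equation}
The right side of the second equation has zero mean in $\theta$, so it has a periodic solution $N$ with zero mean. Define
\[
\psi=\frac{N}{p_0}\,\beta_0(p/p_0)+\frac{M}{p_0^2}\,\beta_1(p/p_0),\qquad p_0=c\,(1+\Gamma),
\]
with $c$ small enough that $p_0\le v$ on the support of $g$. Here $\beta_0$ is even, $\beta_1$ is odd, both are smooth and supported in $[-1,1]$, and $\int\beta_0\,\dd u=\int u\beta_1\,\dd u=1$.

The function $\psi$ obeys the wall condition, and Eq.~(\ref{cont}) gives $\Pi\cL\psi=m_0-m_1$. It is supported on $|p|\le p_0$, where $|\psi|\le C/p_0$ and $|(A+J\partial_H)\psi|\le C$. Therefore
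\begin{equation}
\|\Gamma^{-1/2}(1-\Pi)\cL\psi\|^2\le C\int_0^{2w^2}\Big(\frac{p_0}{\Gamma}+\frac{\Gamma}{p_0}\Big)\dd K\le C(w^2+\ell w)\le Cw^2 .
\end{equation}
Since $(\nu,\cL\psi)=\lambda(\nu-n_0,\psi)=O(\lambda)$, the Cauchy--Schwarz inequality gives $(m_0,\nu)\le C(w^{-3}+\lambda+w\cD^{1/2})$. With Eqs.~(\ref{energy}) and (\ref{dom}), this becomes
\[
(n_0,\nu)\le Cw^{-3}+Cw^{-3/2}(n_0,\nu)^{1/2},
\]
which proves the claim. $\square$

\subsection{\textsc{IV. Extraction of the diffusion coefficient}}

From now on $\gamma=\sqrt{2H}/\ell$. Define
\begin{equation}
\cG=\frac1{\sqrt{2H}}\,\partial_H\,\bar\sigma\,\partial_H,\qquad\bar\sigma=W(\gamma)+W_\ell-W_\infty .
\end{equation}
Let $\phi$ be a smooth function that is constant on $(-\infty,\epsilon_0]$ for some $\epsilon_0>0$ and vanishes at large argument. Put $\phi_w(H)=\phi(H/w^2)$.

\emph{Lemma 2.} There is a function $\Psi$, equal to $\phi_w$ outside a region $cw^2\le H\le Cw^2$, such that
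\begin{equation}
\cL\Psi=\cG\phi_w+a+b,\qquad\Pi a=0,\qquad\|\Gamma^{-1/2}a\|\le C\ell^{1/2}w^{-2},\qquad\|b\|\le Cw^{-9/2}.
\label{test}
\end{equation}
Moreover, $|(n,\Psi-\phi_w)|\le Cw^{-3/2}$ for every probability density $n$ with $\|n\|\le\|n_0\|$.

\emph{Proof.} The region has measure of order $w^3$. In it, $c\le\gamma\le Cw$ and $\Gamma/\gamma=v/\sqrt{2H}=1+O(w^{-2})$. We write $O_1(\delta)$ for a function $G$ with $|G|+w^2|\partial_HG|\le C\delta$.

\emph{Step 1: the leading correction.} In Section~II choose
\[
y_q=\frac{T_q}{1-\mu_q},\qquad\mu_q=\frac{\arctan q\ell}{q\ell}.
\]
Both $y$ and $\ell(y-T)$ satisfy the hypotheses of that section, because $\ell(y_q-T_q)=O(q^{-3})$.

By Eq.~(\ref{arct}), $\gamma\Pi\xi$ is obtained from $Y$ by multiplying each mode by $(\gamma/qv)\arctan[qv/(\gamma\mp i)]$. The derivative of $\arctan(qv/\gamma)$ with respect to $\gamma$ is $-qv/(\gamma^2+q^2v^2)$, so this factor equals $\mu_q+O_1(\gamma w^{-2})$. Since $\mu_qy_q=y_q-T_q$, we obtain
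\begin{equation}
\gamma\Pi\xi=Y-J+O_1(\gamma w^{-2}),\qquad r\equiv\gamma\Pi\chi-Y+J=O_1(w^{-1}).
\label{r}
\end{equation}
The second estimate uses Eq.~(\ref{chib}). Note that $\partial_H$ acts only on $\gamma$ and on the limits $\pm v$ of the $p$ integral, so no derivative of the chaotic flow is needed.

Let $\Psi_0=\phi_w+\phi_w'\chi$. Using $A\chi=\gamma\chi-Y$,
\begin{equation}
\cL\Psi_0=\phi_w'\,r+\phi_w'\,(\Gamma-\gamma)(\Pi-1)\chi+J\,\partial_H(\phi_w'\chi).
\end{equation}
By Eqs.~(\ref{chib}) and (\ref{r}), $(1-\Pi)\cL\Psi_0=O(w^{-4})$ and $\Pi\cL\Psi_0=O_1(w^{-3})$.

\emph{Step 2: the average over an energy shell.} Averaging Eq.~(\ref{cont}), and using $\langle Jv\rangle=0$, gives the exact relation
\begin{equation}
\langle v\,\Pi\cL\Psi_0\rangle=\partial_H(\sigma\phi_w'),\qquad
\sigma=\langle Jv\,\Pi\xi\rangle+\frac12\Big\langle J\int_{-v}^v(\chi-\xi)\,\dd p\Big\rangle .
\end{equation}
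By Eq.~(\ref{r}), the first term of $\sigma$ is
\[
\ell\,\langle J(Y-J)\rangle+O_1(w^{-1}),\qquad\text{where}\qquad
\ell\,\langle J(Y-J)\rangle=\frac{F^2}{4}\sum_q\frac{T_q^2\,\ell\mu_q}{1-\mu_q}=W_\ell .
\]
In the second term, extending the integral to all $p$ costs $O_1(1/\gamma w)$, and replacing $y$ by $T$ costs $O_1(1/\ell\gamma^2)$. Both errors are $O_1(w^{-1})$. What remains is $W(\gamma)-W_\infty$, by Eq.~(\ref{Wlarge}). Hence $\sigma=\bar\sigma+O_1(w^{-1})$.

\emph{Step 3: removal of the remaining isotropic part.} The function
\[
\rho=2\partial_H(\sigma\phi_w')-2v\,\Pi\cL\Psi_0
\]
is $O_1(w^{-2})$ and has $\langle\rho\rangle=0$. Split it as $\rho_1+\rho_2$, where $\rho_1$ is its average over $z$.

Let $\tilde\rho_1$ be $\rho_1$ convolved in $H$ with a smooth normalized bump of width $1/w$. Then $|\tilde\rho_1-\rho_1|\le Cw^{-5}$ and $|\partial_H^2\tilde\rho_1|\le Cw^{-3}$. Let $N_1(\theta,H)$ be the zero-mean solution of $\partial_\theta N_1=\tilde\rho_1$, and put $M_1=-\partial_HN_1\int_{-1/2}^zJ\,\dd z'$. This vanishes at both walls.

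For $\rho_2$, solve $(\partial_\theta^2+w^2\partial_z^2)\Phi=\rho_2$ with Neumann conditions and zero mean, and put $N_2=\partial_\theta\Phi$ and $M_2=w^2\partial_z\Phi$. Only nonzero wave numbers in $z$ occur. Parseval's identity therefore shows that
\[
wN_2,\quad\partial_\theta N_2,\quad w\,\partial_zN_2,\quad M_2,\quad\partial_zM_2,\quad w^{-1}\partial_\theta M_2
\]
are $O(w^{-2})$ in root mean square (rms) over the region, and that their $H$ derivatives are $O(w^{-4})$.

Finally, set
\[
\psi=\frac{N_1+N_2}{2v}+\frac{3p\,(M_1+M_2)}{2v^3},\qquad\Psi=\Psi_0+\psi .
\]
The bounds above show that $\psi$ and $\cL\psi$ are $O(w^{-3})$ in rms. By Eq.~(\ref{cont}),
\[
2v\,\Pi\cL\psi=\tilde\rho_1+\rho_2+J\partial_HN_2=\rho+O(w^{-5})\quad\text{in rms}.
\]
Thus $a=(1-\Pi)\cL\Psi$ is $O(w^{-3})$ and $b=\Pi\cL\Psi-\cG\phi_w$ is $O(w^{-6})$ in rms. Multiplying by $w^{3/2}$ gives Eq.~(\ref{test}). The last claim follows from $|\phi_w'\chi|\le Cw^{-2}$ and $\|\psi\|\le Cw^{-3/2}$. $\square$

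\subsection{\textsc{V. Convergence to the scaling solution}}

\emph{The accumulated error.} Let
\[
Z(t)=\int_0^t(a+b)(X_{t'})\,\dd t',\qquad R(t)=\sqrt t\,\|\Gamma^{-1/2}a\|+t\,\|b\| .
\]
For any square-integrable initial density $n$,
\begin{equation}
\EE_n\sup_{t'\le t}|Z(t')|\le C\,\|n\|\,R(t).
\label{max}
\end{equation}
The part involving $b$ follows from the Cauchy--Schwarz inequality. For $a$, start the process from the Liouville measure, and let $\Sigma$ be the sum of $a/\Gamma$ over the states just before each collision. Then $\Sigma-\int a\,\dd t'$ is a martingale. The time-reversed process has the same collision rule and $\Pi a=0$, so $\Sigma$ is a martingale in reversed time. Each martingale has mean square $t\|\Gamma^{-1/2}a\|^2$. Doob's inequality, followed by Cauchy--Schwarz against $n$, gives Eq.~(\ref{max}).

Now start from $n_0$, and let $\tau$ be an independent exponential time of mean $t$, so that $X_\tau$ has density $\nu$. Lemma~1 and $\Pi a=0$ give
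\begin{equation}
|\EE Z(\tau)|=t\,|(\nu,a+b)|\le Ct^{-3/10}R(t).
\label{Ztau}
\end{equation}
On the event $\tau\le t$, we bound $Z(t)-Z(\tau)$ by restarting at $\tau$ and applying Eq.~(\ref{max}) with $n=\nu$. For a fixed $t'>t$, the increment $Z(t')-Z(t)$ is independent of this event, which has probability $1-1/e$. The same restart therefore gives $\EE|Z(t')-Z(t)|\le C\|\nu\|R(t')$. Averaging over $t'=\tau$, we conclude that $|\EE Z(t)|\le Ct^{-3/10}R(t)$.

Integrating $\dd\EE\Psi/\dd t=\EE\cL\Psi$ and using Lemma~2, we arrive at
\begin{equation}
\Big|\EE\phi_w(H_t)-\phi(0)-\int_0^t\EE\,\cG\phi_w(H_{t'})\,\dd t'\Big|
\le C\big(w^{-3/2}+t^{1/5}\ell^{1/2}w^{-2}+t^{7/10}w^{-9/2}\big).
\label{weak}
\end{equation}
For $w$ of order $t^{1/5}$, the right side is $O(t^{-1/10})$.

\emph{Identification of the limit.} Use the variables $\epsilon=H/w^2$ and $s=t/w^5$, with $w\to\infty$ in case (a) and $w=\ell$ in case (b). By Eq.~(\ref{Wlarge}) and $W_\ell\to W_\infty$, the function $w^5\cG\phi_w$ converges uniformly to
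\[
\cG_0\phi=(2\epsilon)^{-1/2}(\sigma_0\phi')',\qquad
\sigma_0=\begin{cases}W_\ell&\text{in case (a)},\\ W(\sqrt{2\epsilon})&\text{in case (b)}.\end{cases}
\]
This is the generator of Eq.~(\ref{fp}). The function $\sigma_0$ is bounded, and $1/\sigma_0$ is integrable at zero because $W/\gamma$ is nonincreasing. Hence $\cG_0$ defines a conservative diffusion that is reflected at zero.

Take $\lambda=\Lambda w^{-5}$ with $\Lambda>0$ fixed. By Lemma~1, every subsequential limit of the distribution of $\epsilon$ under $\nu$ has the form $u(\epsilon)\sqrt{2\epsilon}\,\dd\epsilon$, with no atom at zero. Pairing $(\lambda-\cL^*)\nu=\lambda n_0$ with $\Psi$, and using Eq.~(\ref{Ztau}), gives
\[
\int(\Lambda\phi-\cG_0\phi)\,u\sqrt{2\epsilon}\,\dd\epsilon=\Lambda\phi(0).
\]
This means that $(\sigma_0u')'=\Lambda\sqrt{2\epsilon}\,u$, with $\sigma_0u'\to-\Lambda$ as $\epsilon\to0$.

The difference of two such solutions has zero flux at the origin. It therefore either vanishes or increases in modulus, and the latter contradicts integrability. So $u$ is unique, and it coincides with the corresponding time average for the reflected diffusion started at zero.

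We have shown that the Laplace transforms in $s$ of the energy distribution converge. Consequently, the time integral in Eq.~(\ref{weak}) converges to its value for the diffusion. Equation~(\ref{weak}) then gives convergence of the distribution at each fixed $s>0$.

\emph{The mean energy.} Take $0\le\phi\le1$, equal to 1 below 1 and to 0 above 2. Since $|\cG\phi_w|\le Cw^{-5}$, the probability that $H_t>2w^2$ is at most $Ctw^{-5}$ plus the right side of Eq.~(\ref{weak}). Also $H_t\le Ct$. We multiply this bound by $w^2$ and sum over dyadic $w$ between $\varkappa t^{1/5}$ and $Ct^{1/2}$, where $\varkappa\ge1$. Using $\ell\le Ct^{1/5}$,
\begin{equation}
\EE\big[H_t;\,H_t>2\varkappa^2t^{2/5}\big]\le C\big(\varkappa^{-3}t^{2/5}+t^{1/4}+t^{3/10}\ln t\big).
\end{equation}
Thus $H_t/t^{2/5}$ is uniformly integrable, and its mean converges. The same holds for $E$, because $|E-H|\le F/2$.

\emph{Isotropy.} Let $G=\phi_w(H)\,\vartheta(p/v)$, where $\phi$ has compact support in $(0,\infty)$ and $\vartheta$ is smooth and even, with zero mean on $[-1,1]$. Then $\cL G=-\gamma G+O(1/w)$, and so
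\[
\big|(\partial_{t'}+\cL)\big[e^{-\gamma(t-t')}G\big]\big|\le Cw^{-1}e^{-c(t-t')}.
\]
Integrating over $0\le t'\le t$ gives $\EE G(X_t)=O(1/w)$. Hence $|v_z|/v$ is asymptotically uniform and independent of the energy. This completes the proof of Theorem~1. $\square$

\subsection{\textsc{VI. Rare scattering and slow driving}}

\emph{Rare scattering.} By Eq.~(\ref{Wforms}), as $\gamma\to0$ the ratio $W/\gamma$ increases to $V=\int\Omega^{-2}S(\dd\Omega)>0$, which is one quarter of the long-time average of $Q$. To prove $V<\infty$, we show that
\begin{equation}
\sup_t|h(t)-h(0)|\le\frac{C}{1+|p|},
\label{kam}
\end{equation}
which makes $Q$ bounded. This is a quantitative form of the familiar boundedness of Fermi--Ulam motion~\cite{Levi}.

For a fast orbit write $h=1/(2\varepsilon^2)+u$, with $u=0$ initially, and use $x$ as the time variable. The pair $(\theta,u)$ then has the Hamiltonian
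\[
p-\varepsilon^{-1}=\varepsilon\,(u+FT\cos\theta)-\tfrac12\varepsilon^3(u+FT\cos\theta)^2+O(\varepsilon^5),
\]
which is analytic in $(\theta,u)$ and periodic in $x$. We average it order by order. A term $\varepsilon^jP$ with zero mean in $x$ is removed by the generating function $\varepsilon^j\int P\,\dd x$. An $x$-independent term with zero mean in $\theta$ is removed by $\varepsilon^{j-1}\int P\,\dd\theta$.

Because $T$ has zero mean, terms of the second kind have $j\ge2$. Each step therefore changes only higher orders, and the new action is $I=u+O(\varepsilon)$. The generating functions needed through order $\varepsilon^2$ do not depend on $u$. So the only term through order $\varepsilon^3$ that is nonlinear in $I$ is $-\varepsilon^3I^2/2$.

We normalize through order $\varepsilon^5$ and put $I=\varepsilon\varrho$. The map over one period of $x$ becomes
\[
\theta\mapsto\theta+\theta_0-2\varepsilon^4\varrho+O(\varepsilon^5),\qquad\varrho\mapsto\varrho+O(\varepsilon^5),
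\]
with $\theta_0$ constant and with errors analytic in a fixed complex neighborhood.

Moser's small-twist theorem~\cite{Moser} applies to exact area-preserving maps $(\theta,\varrho)\mapsto(\theta+\theta_0+\delta(\varrho+g_1),\varrho+\delta g_2)$ of an annulus of unit width, with $0<|\delta|\le1$. It provides an invariant curve around the annulus whenever the analytic functions $g_{1,2}$ are smaller than a threshold that is independent of $\delta$ and $\theta_0$. Here $g_{1,2}=O(\varepsilon)$, so there are invariant curves on both sides of the orbit at $|\varrho|=O(1)$. Hence $|u|\le C\varepsilon$ for all positive and negative times. It follows that slow orbits can never become fast, which completes the proof of Eq.~(\ref{kam}).

\emph{Slow driving.} We restore $\omega$ and keep $m=L=1$. Equation~(\ref{Wforms}) reads
\[
\frac{\gamma W}{\omega^2}=\frac{F^2}{2}\int\dd p\,\Big\langle\Big[\gamma\int_0^\infty e^{-\gamma t}z_t\sin(\theta+\omega t)\,\dd t\Big]^2\Big\rangle .
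\]
The proof of Eq.~(\ref{chib}) is uniform for $0\le\omega\le1$. Dominated convergence therefore lets us take $\omega\to0$, which leaves periodic motion under the static force $F\cos\theta$.

As $\gamma\to0$, the square bracket then tends to $\bar z\sin\theta$, where $\bar z$ is the orbit average of $z$. At large $|p|$ the period is $O(1/|p|)$ and $\bar z=O(p^{-2})$, so dominated convergence applies again.

For a unit force, let $e$ be the energy measured from the bottom of the potential. For $e<1$, the period is $2\sqrt{2e}$ and $|\bar z|=|2e/3-1/2|$. For $e>1$, the period is $2d$ and $|\bar z|=d^2/12$, where $d=\sqrt{2e}-\sqrt{2e-2}$, or equivalently $e=(1/d+d/2)^2/2$. The phase-space area element is the period times $\dd e$, so
\begin{equation}
\int\bar z^2\,\dd z\,\dd p=\int_0^12\sqrt{2e}\,\Big(\frac{2e}3-\frac12\Big)^2\dd e+\frac1{72}\int_0^{\sqrt2}\Big(d^2-\frac{d^6}{4}\Big)\dd d
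=\frac{17\sqrt2}{315}+\frac{\sqrt2}{189}=\frac{8\sqrt2}{135}.
\end{equation}
For a general force this integral is multiplied by $|F\cos\theta|^{1/2}$. Since $\langle\sin^2\theta\,|\cos\theta|^{1/2}\rangle={\rm B}(\frac32,\frac34)/\pi$, we obtain
\begin{equation}
\lim_{\gamma\to0}\lim_{\omega\to0}\frac{\gamma W}{\omega^2}=c_*F^{5/2}.
\end{equation}
Together with Eq.~(\ref{Wlarge}), this establishes all the entries for $W$ in Table~\ref{tab}.

\subsection{\textsc{VII. Bounds on the growth exponent}}

\emph{Comparison.} Consider two reflected diffusions started at zero, with generators $(2\epsilon)^{-1/2}\partial_\epsilon\sigma_i\partial_\epsilon$ and $\sigma_2\ge\sigma_1$. Let $\phi$ be increasing, and let $u_1(s,\epsilon)$ be the expectation of $\phi$ at time $s$ for the first diffusion started at $\epsilon$. Let $n_2$ be the density of the second diffusion with respect to $\sqrt{2\epsilon}\,\dd\epsilon$.

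One-dimensional diffusions preserve order, so $u_1$ increases with $\epsilon$. The generator is symmetric with respect to $\sqrt{2\epsilon}\,\dd\epsilon$, so the same property shows that $n_2$ decreases with $\epsilon$. Duhamel's formula gives
\begin{equation}
\EE_2\phi-\EE_1\phi=\int_0^s\dd s'\int(\sigma_2-\sigma_1)\,\big[-\partial_\epsilon n_2(s')\big]\,\partial_\epsilon u_1(s-s')\,\dd\epsilon\ge0 .
\label{comp}
\end{equation}

\emph{The bounds.} If $\epsilon(s)$ has the coefficient $W(\sqrt{2\epsilon})$, then $\varkappa^{-\eta}\epsilon(\varkappa s)$ has the coefficient
\[
\varkappa^{1-5\eta/2}\,W(\varkappa^{\eta/2}\sqrt{2\epsilon}).
\]
For $\eta=1/2$ this is nonincreasing in $\varkappa$, because $W/\gamma$ is nonincreasing. For $\eta=1/3$ it is nondecreasing in $\varkappa$, because $\gamma W$ is nondecreasing. By Eq.~(\ref{comp}), $\bar E/t^{1/2}$ is nonincreasing and $\bar E/t^{1/3}$ is nondecreasing. This is Eq.~(\ref{bounds}).

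\emph{The three limits.} Choose a reference rate $\Gamma_*$, and rescale energy and time so that the coefficient is $\sigma_*(\epsilon)=W(\Gamma_*\sqrt{2\epsilon})/W(\Gamma_*)$. By Eq.~(\ref{spec}), $\sigma_*$ always lies between $(2\epsilon)^{1/2}$ and $(2\epsilon)^{-1/2}$. In the three limits of Table~\ref{tab} it converges pointwise to $(2\epsilon)^{1/2}$, $(2\epsilon)^{-1/2}$, and $1$, respectively.

The scale functions $\int_0^\epsilon\dd\epsilon'/\sigma_*$ therefore converge locally uniformly, while the speed measure $\sqrt{2\epsilon}\,\dd\epsilon$ is fixed. By Stone's continuity theorem for one-dimensional diffusions~\cite{Stone}, this implies convergence in distribution, and the limit is Eq.~(\ref{scal}). Comparison with the coefficient $(2\epsilon)^{1/2}+(2\epsilon)^{-1/2}$, whose diffusion has finite moments, shows that the means also converge.

The growth laws $t^{1/2}$ and $t^{1/3}$ are thus approached over arbitrarily long intervals of $\ln t$, so both bounds are sharp. This proves Theorem~2. $\square$

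\end{document}
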